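\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fs}{F^{\star}}
\newcommand{\ELi}{\mathcal{L}i_3}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Exceptional singularities and automorphic WDVV solutions]{Duality for the exceptional unimodal singularities and automorphic solutions of the WDVV equations}
\author{Claude}
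\date{Autonomous unpublished manuscript}


\begin{abstract}
The rational, trigonometric and elliptic solutions of the WDVV equations are extended by a fourth class, automorphic for an orthogonal group of signature $(n,2)$. The dual prepotential of each of Arnold's fourteen exceptional singularities is determined. On the K3 period cone it is a trilogarithm series of Harvey--Moore type, with coefficients given by the Noether--Lefschetz degrees of the strange dual singularity. Its Laplacian there is the logarithm of a Borcherds product, and the WDVV equations fix the rest. The automorphic analogue of Veselov's theorem on $\vee$-systems is also proved.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space with a non-degenerate symmetric bilinear form $g=(\,,\,)$. A function $F$ on an open subset of $V$ defines a commutative product by $(a*b,c)=\partial_a\partial_b\partial_cF$, and the WDVV equations
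\[
\frac{\partial^3F}{\partial x^i\partial x^j\partial x^k}\,g^{kl}\,\frac{\partial^3F}{\partial x^l\partial x^r\partial x^s}
=\frac{\partial^3F}{\partial x^s\partial x^j\partial x^k}\,g^{kl}\,\frac{\partial^3F}{\partial x^l\partial x^r\partial x^i}
\]
say that this product is associative. A Frobenius manifold \cite{D1}, with metric $\eta$, product $\circ$ and Euler field $E$, supplies two solutions. One is its prepotential. The other is built from the dual product and the intersection form,
\[
a\star b=E^{-1}\circ a\circ b\,,\qquad g(a,b)=\eta(E^{-1}\circ a,b)\,.
\]

\begin{thm}[Dubrovin \cite{D2}]
Away from the discriminant $g$ is flat, and in its flat coordinates the product $\star$ is defined by a solution $\Fs$ of the WDVV equations.
\end{thm}

For a simple singularity this dual prepotential is the sum over the roots
\begin{equation}\label{rational}
\Fs=\frac14\sum_\lambda(\lambda,x)^2\log(\lambda,x)\,.
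\end{equation}
Veselov \cite{V} showed that a finite sum of this shape is a solution exactly when its vectors satisfy certain planar conditions, the $\vee$-conditions. There is a trigonometric theory with trilogarithms in place of logarithms \cite{F,BMS}. Riley and Strachan \cite{RS} found that the dual prepotential of the Jacobi group orbit space of type $A_l$ is a sum of elliptic trilogarithms, and Strachan \cite{S} developed this into a theory of elliptic $\vee$-systems. In the geometric examples behind these formulae the lattice of roots is definite or semi-definite.

Arnold's list of unimodal singularities ends with fourteen exceptional ones. Their Milnor lattices have signature $(\mu-2,2)$, their monodromy groups are arithmetic, and the sum (\ref{rational}) over vanishing cycles diverges. Their prepotentials have been studied perturbatively \cite{LLSS}, and we know of no closed formula for them or for their duals. The aim of this paper is to prove two results.

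\begin{itemize}
\item Theorem \ref{main} determines $\Fs$ for all fourteen singularities. The restrictions of $\Fs$ and of its Laplacian to the cone $(x,x)=0$ are given in closed form by a single Jacobi form, whose coefficients are read off from the \emph{strange dual} singularity. The remaining Taylor coefficients in $(x,x)$ are fixed recursively by the WDVV equations.
\item Theorem \ref{vee} gives necessary and sufficient conditions for an arithmetic configuration of vectors, with arbitrary complex multiplicities, to define an automorphic solution. No reflection symmetry and no underlying Frobenius manifold is assumed. For $l\le7$ the solutions of \cite{RS} are recovered at a cusp, up to a function of $\tau$.
\end{itemize}

\noindent For example, for $w_1^2+w_2^3+w_3^7$ the restriction of $\Fs$ to the cone is
\begin{multline*}
3\pi i\,u\,(z,z)+\frac1{8\pi^2}\Bigl\{\sum_{(\alpha,\alpha)=2}\ELi((\alpha,z),\tau)-480\,\ELi(0,\tau)\Bigr\}\\
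+\frac1{4\pi^2}\sum_{m\ge1}\,\sum_{k\in\Z}\,\sum_{\alpha}c\bigl(km-\tfrac12(\alpha,\alpha)\bigr)\,Li_3\bigl(e^{2\pi i(k\tau+(\alpha,z)+mu)}\bigr)\,,
\end{multline*}
where $\alpha$ runs over the $E_8$ lattice and $\sum c(k)q^k=E_6(\tau)/\Delta(\tau)$.

Series of this kind, including this one, were introduced by Harvey and Moore \cite{HM} as one-loop prepotentials of heterotic strings. Their monodromy was studied in \cite{AFGNT}, and their relation to Jacobi forms and elliptic polylogarithms in \cite{K}. What is new here is their connection with the WDVV equations and with singularities. As in \cite{RS,S}, the basic device is that an unwanted term is a modular form whose weight is too small for it to be non-zero.

\section{A trilogarithmic lift}

Throughout, $K$ is an even positive definite lattice of rank $n-2\ge4$, $U$ is the even unimodular hyperbolic plane, and
\[
L=U\oplus L_1\,,\quad L_1=U\oplus K\,,\quad V=L\otimes\C\,,\quad N=n+2\,,\quad Q(x)=\tfrac12(x,x)\,.
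\]
Vectors of $L_1\otimes\C$ are written $y=(\tau,z,u)$ with $Q(y)=Q(z)-\tau u$, and vectors of $V$ are written $(a,y,b)$ with $Q=Q(y)-ab$. Let $\cC$ be the cone $\{Q<0,\ \tau>0\}$ in $L_1\otimes\mathbb R$. The \emph{period cone}
\[
\cN=\{\,t\,(1,y,Q(y))\ :\ t\in\C^*,\ \im y\in\cC\,\}
\]
is a component of $\{Q(x)=0,\ (x,\bar x)<0\}$. Functions on $\cN$ are written as functions of $y$ by setting $t=1$. Let $\Gamma$ be the group of isometries of $L$ which preserve $\cN$ and act trivially on $L^*/L=K^*/K$. We put $\ee(t)=e^{2\pi it}$, $q=\ee(\tau)$ and $\cE=\sum x^i\partial_i$, and write $\Box$ for the Laplacian of $g$.

The \emph{type} of $\lambda\in L^*$ is the pair $(Q(\lambda),\lambda+L)$. By Eichler's criterion \cite{GHS} the primitive vectors of $L^*$ of a given type form exactly one $\Gamma$-orbit. If $Q(\lambda)>0$ then $\lambda^\perp\cap\cN$ is the \emph{mirror} of $\lambda$. A \emph{multiplicity function} is an even complex function $h$ on $\{\lambda\in L^*:Q(\lambda)>0\}$ which depends only on the type and vanishes for large $Q(\lambda)$. The mirrors of its support are locally finite.

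\begin{defn}\label{pot}
Consider multivalued holomorphic functions on the complement in $\cN$ of these mirrors. Such a function $\Phi$ is an \emph{automorphic potential} with multiplicities $h$ if $\cE\Phi=2\Phi$ and:
\begin{itemize}
\item[(i)] the branches of $\Phi$ and of its $\Gamma$-translates differ by quadratic forms;
\item[(ii)] near each $x_0\in\cN$ the function
\[
\Phi-\frac14\sum_{\lambda\perp x_0}h(\lambda)(\lambda,x)^2\log(\lambda,x)
\]
is holomorphic.
\end{itemize}
Such a function $\Psi$ is an \emph{automorphic logarithm} of weight $w\in\C$ with multiplicities $h$ if $\cE\Psi=-w$, its branches and translates differ by constants, and $\Psi-\frac12\sum_{\lambda\perp x_0}h(\lambda)\log(\lambda,x)$ is holomorphic near each $x_0$.
\end{defn}

If $\lambda$ is primitive of type $(m,\gamma)$, then the total coefficient of $\frac12(\lambda,x)^2\log(\lambda,x)$ in $\Phi$, or of $\log(\lambda,x)$ in $\Psi$, is
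\begin{equation}\label{total}
h_{\rm tot}(m,\gamma)=\sum_{j\ge1}j^r\,h(j^2m,j\gamma)\,,
\end{equation}
with $r=2$ or $r=0$ respectively. These equations can be solved for $h$ by descending induction on $m$. So any invariant assignment of coefficients to finitely many orbits of mirrors comes from a multiplicity function, and $h(m,\gamma)\neq0$ only if $h_{\rm tot}(j^2m,j\gamma)\ne0$ for some $j$.

A \emph{Jacobi form} of even weight $w$ will mean a weakly holomorphic Jacobi form of index one for $K$ \cite{EZ,G}:
\[
\phi=\sum_{k\in\Z,\ \alpha\in K^*}c(k,\alpha)\,q^k\ee((\alpha,z))=\sum_{\gamma\in K^*/K}f_\gamma(\tau)\sum_{\alpha\in\gamma}q^{Q(\alpha)}\ee((\alpha,z))\,.
\]
Equivalently, $f=\sum f_\gamma\mathfrak e_\gamma$ is a weakly holomorphic modular form of weight $w+1-n/2$ for the dual Weil representation. For $\lambda\in L^*$ let $c(\lambda)$ be the coefficient of $q^{-Q(\lambda)}$ in $f_{\lambda+L}$. The restriction of $c$ to $Q>0$ is a multiplicity function, the \emph{singular part} of $\phi$. It determines $\phi$ when $w\le0$.

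The elliptic trilogarithm of Beilinson and Levin \cite{BL} is
\[
\ELi(z,\tau)=\sum_{k\ge0}Li_3(q^k\ee(z))+\sum_{k\ge1}Li_3(q^k\ee(-z))+(2\pi i)^3\Bigl(\frac{z^3}{12}-\frac{z^2\tau}{24}+\frac{\tau^3}{720}\Bigr)\,.
\]

\begin{thm}\label{lift}
{\rm(1)} An automorphic potential with multiplicities $h$ exists if and only if $h$ is the singular part of a Jacobi form $\phi$ of weight $-2$. In that case $\sum_\alpha c(0,\alpha)(\alpha,z)^4=(z,z)R_2(z)$ for a quadratic form $R_2$, and up to a quadratic form in $x$ the potential is given, for large $\im u$, by
\begin{multline}\label{Phi}
\Phi_\phi=\frac{\pi i}{12}\,u\,R_2(z)+\frac1{8\pi^2}\sum_{\alpha}c(0,\alpha)\,\ELi((\alpha,z),\tau)\\
+\frac1{4\pi^2}\sum_{m\ge1}\sum_{k,\alpha}c(km,\alpha)\,Li_3\bigl(\ee(k\tau+(\alpha,z)+mu)\bigr)\,.
\end{multline}

{\rm(2)} An automorphic logarithm with multiplicities $h$ exists if and only if $h$ is the singular part of a Jacobi form $\phi$ of weight $0$. It is then unique up to a constant, has weight $c(0,0)/2$, and is denoted $\Psi_\phi$. For integral $\phi$ it is the logarithm of the Borcherds product of $\phi$.
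\end{thm}

The existence in (1) is in essence the construction of \cite{HM}. For integral multiplicities (2) is due to Borcherds \cite{B1} and Bruinier \cite{Br}. The converse in (1) is essential below, and the theorem is proved in the Appendix.

Two further known facts will be used. The tangent space to $\cN$ at $x$ is $x^\perp$, and $g$ induces a non-degenerate form on the rank $n$ bundle $T_x=x^\perp/\C x$. Let $T^{p}$ be the bundle of trace-free tensors on $T$ with the symmetry of a partition $p$. A \emph{modular form of weight} $(p,k)$ is a holomorphic section of $T^p$, homogeneous of degree $-k$ in $x$ and invariant under a subgroup of finite index in $\Gamma$.

\begin{itemize}
\item[(V)] For any lattice of signature $(n,2)$ with $n\ge5$, the modular forms of weight $(p,k)$ vanish if $p_1\ge2$ and $k<p_1+n/2-1$. This is Ma's first vanishing theorem \cite{M}. Scalar forms vanish for $0<k<n/2-1$, which is classical and is recalled in \cite{M}.
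\item[(B)] For $\Phi$ homogeneous of degree two on $\cN$, let $D\Phi$ be the trace-free cubic form on $T$ with
\[
D\Phi(\xi)=\frac{d^3}{dt^3}\Phi(x+t\xi)\Big|_{t=0}\qquad\text{for isotropic }\xi\in x^\perp.
\]
In the coordinates $y$ it is the trace-free part of $\partial^3\Phi$. The kernel of $D$ consists of the quadratic forms in $x$. There is an invariant first order operator $D_1$, from weight $((3),1)$ to weight $((3,1),2)$, whose kernel is locally the image of $D$. This is the beginning of the Bernstein--Gelfand--Gelfand resolution of the space of trace-free quadratic forms on $V$ \cite[Ch.~8]{BE}.
\end{itemize}

\section{The WDVV equations near the period cone}

Fix $\kappa\ne0$ and call a function on an open subset of $V$ \emph{$\kappa$-homogeneous} if
\[
\cE F=2F+\kappa Q\,.
\]
Let $H$ be its Hessian, regarded as a symmetric operator, and put $C_a=\partial_aH$, so that $a*b=C_ab$. Differentiating the homogeneity condition gives
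\begin{equation}\label{euler}
\operatorname{grad}F=Hx-\kappa x\,,\qquad F=\tfrac12(Hx,x)-\tfrac32\kappa Q\,,\qquad x*a=\kappa a\,.
\end{equation}
Thus $x/\kappa$ is a unit. The WDVV equations say that the algebraic curvature tensor
\[
A(a,b,c,v)=(a*c,b*v)-(a*v,b*c)=([C_b,C_a]c,v)
\]
is zero. It always vanishes when one argument is $x$, so along $\cN$ it induces a tensor $A_T$ on $T$. For symmetric forms $P,P'$ we write
\begin{multline*}
(P\wedge P')(a,b,c,v)=P(a,c)P'(b,v)+P'(a,c)P(b,v)\\-P(a,v)P'(b,c)-P'(a,v)P(b,c)\,.
\end{multline*}
If $\varphi$ is homogeneous of degree zero then
\begin{equation}\label{first}
\Box(Q\varphi)=N\varphi\quad\text{on }\cN.
\end{equation}
If $\varphi$ is homogeneous of degree $-2$ and $Q^2\varphi$ is added to $F$, then on $\cN$, for $a,b\in x^\perp$,
\begin{equation}\label{second}
a*b\mapsto a*b+2\varphi\,(a,b)\,x\,,\qquad A_T\mapsto A_T+2\kappa\varphi\;g\wedge g\,.
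\end{equation}

\begin{lem}\label{unique}
A $\kappa$-homogeneous solution of the WDVV equations near a point of $\cN$ is determined by $F|_\cN$ and $\Box F|_\cN$.
\end{lem}

\begin{proof}
Suppose that two solutions with the same data differ by $Q^k\varphi$, with $\varphi|_\cN\neq0$. Formulae (\ref{first}) and (\ref{second}) exclude $k=1$ and $k=2$. For $k\ge3$ the two products $v*w$ differ by
\[
k(k-1)(k-2)\,Q^{k-3}\varphi\,(x,v)(x,w)\,x+O(Q^{k-2})\,.
\]
Divide the difference of the two tensors $A$ by $Q^{k-3}$, restrict to $\cN$, and evaluate on $(w,a,w,a)$ with $(x,w)=1$ and $a\in x^\perp$. The result is $k(k-1)(k-2)\kappa\varphi\,(a,a)$, which is not identically zero. This is a contradiction.
\end{proof}

The next result reduces the WDVV equations to a condition on $\cN$. The third step of its proof is a variant of the unfolding argument of Hertling and Manin \cite{HeM}.

\begin{prop}\label{extend}
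Let $F=\frac\epsilon2(\lambda,x)^2\log(\lambda,x)+G$ be $\kappa$-homogeneous near $x_0\in\cN$, where $G$ is holomorphic and either $\epsilon=0$ or $(\lambda,x_0)=0\ne(\lambda,\lambda)$. Suppose that $A_T$ is a holomorphic multiple of $g\wedge g$. Then there is a $\kappa$-homogeneous solution $\tilde F$ of the WDVV equations such that $\tilde F-F$ is holomorphic at $x_0$ and divisible by $Q^2$.
\end{prop}

\begin{proof}
\emph{Step 1.} By (\ref{second}) we may assume that $A_T=0$.

\emph{Step 2: the operators $C_a$, $a\in x^\perp$, commute along $\cN$.} Let $a,b,c,v,w\in x^\perp$. The operator $M_{ab}=[C_a,C_b]$ is skew, and $A_T=0$ says that $M_{ab}v=\beta(a,b;v)\,x$ for a trilinear form $\beta$ on $T$. Apply the Jacobi identity $\sum_{\rm cyc}[M_{ab},C_c]=0$ to $v$ and pair with $w$. Since $\kappa\neq0$ this gives
\[
\sum_{{\rm cyc}(a,b,c)}\bigl\{(c,v)\beta(a,b;w)+(c,w)\beta(a,b;v)\bigr\}=0\,.
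\]
The two-form $M=dH\wedge dH$ is closed. Extend $v,w$ to vector fields tangent to $\cN$, so that $(\partial_cv,x)=-(c,v)$. The exterior derivative of the identity $(Mv,w)=0$ is then
\[
\sum_{{\rm cyc}(a,b,c)}\bigl\{(c,v)\beta(a,b;w)-(c,w)\beta(a,b;v)\bigr\}=0\,.
\]
Add the two equations, and choose $v\perp a,b$ and $c$ with $(c,v)\ne0$. It follows that $\beta=0$. A skew operator which vanishes on a hyperplane is zero, so $M_{ab}=0$.

\emph{Step 3: extension of $H$.} Choose coordinates $s_0,\dots,s_n$ on $\cN$ such that $a=\partial_0x$ is not isotropic at $x_0$, and such that $s_1=(\lambda,x)$ if $\epsilon\ne0$. On $\cN$ we have $H=\epsilon\,\lambda\otimes\lambda\,\log s_1+H'$ with $H'$ holomorphic. Introduce a new variable $t$ and extend $H'$ by solving the Cauchy--Kovalevskaya problem
\[
\partial_tH=(\partial_0H)^2\,,
\]
in which the logarithmic term does not appear. The solution is symmetric. Put $B_i=\partial_iH$ and $M_{ij}=[B_i,B_j]$, and write $\{\,,\}$ for the anticommutator. Then $\partial_tB_i=\{B_0,\partial_0B_i\}$, and hence
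\[
\partial_tM_{ij}=\{B_0,\partial_0M_{ij}\}+\{M_{0j},\partial_0B_i\}+\{M_{i0},\partial_0B_j\}\,.
\]
The initial values vanish by Step 2, so $M_{ij}=0$. As $\partial_tH=B_0^2$, all first derivatives of $H$ commute.

\emph{Step 4: recovery of the coordinates.} By Step 3 the linear system $\kappa\,dX=dH\cdot X$ is integrable. By (\ref{euler}), $X=x$ solves it on $t=0$. Extend this solution by means of the $t$-equation, whose coefficients are holomorphic. At $t=0$ we have $\partial_tX=a*a$ and $(a*a,x)=\kappa(a,a)\neq0$, so $X$ is a local isomorphism onto a neighbourhood of $x_0$ in $V$. If $\epsilon\ne0$, the $s_1$-equation shows that $(\lambda,X)/s_1$ is holomorphic, and this quotient equals $1$ at $t=0$.

Now regard $H$ as a function of $x=X$ and put $\tilde F=\frac12(Hx,x)-\frac32\kappa Q$. From $dH\cdot x=\kappa\,dx$ one finds that $\tilde F$ has gradient $Hx-\kappa x$ and Hessian $H$. So $\tilde F$ is a $\kappa$-homogeneous solution with the required logarithmic term. By (\ref{euler}) it has the same value and gradient as $F$ along $\cN$.
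\end{proof}

\section{Automorphic $\vee$-systems}

\begin{defn}\label{sol}
An \emph{automorphic solution} with multiplicities $h$ is a multivalued solution $F$ of the WDVV equations, defined as a germ in $V$ along the complement of the mirrors in $\cN$, which is $\kappa$-homogeneous for some $\kappa\ne0$ and satisfies conditions {\rm(i)} and {\rm(ii)} of Definition \ref{pot} in $V$.
\end{defn}

\begin{thm}\label{vee}
An automorphic solution with multiplicities $h$ exists if and only if the following conditions hold.
\begin{itemize}
\item[(a)] For every primitive $\lambda$ with $\sum_{j\geq1} j^2h(j\lambda)\ne0$ and every positive definite rational plane $\Pi\ni\lambda$,
\[
\sum_{\nu\in\Pi\cap L^*,\ \nu\neq0}h(\nu)\,(\nu,\lambda)\,\nu\ \in\ \C\lambda\,.
\]
\item[(b)] $h$ is the singular part of a Jacobi form $\phi$ of weight $-2$.
\item[(c)] $(\lambda,\lambda)h(\lambda)$ is the singular part of a Jacobi form $\phi'$ of weight $0$ whose constant coefficient $c'(0,0)$ is non-zero.
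\end{itemize}
The solution is then unique up to a quadratic form, and
\begin{equation}\label{data}
F|_\cN=\Phi_\phi\,,\qquad\Box F|_\cN=\Psi_{\phi'}\,,\qquad\kappa=-\frac{c'(0,0)}{2N}\,.
\end{equation}
\end{thm}

\begin{proof}
We begin with the poles of $A$, for any function $F$ satisfying (ii) in $V$. Near a general point of the mirror of a primitive vector $\lambda$ we have $F=\frac\epsilon2(\lambda,x)^2\log(\lambda,x)+G$, with $\epsilon=\sum j^2h(j\lambda)$ and $G$ holomorphic. The polar part of $a*b$ is $\epsilon(\lambda,a)(\lambda,b)\lambda/(\lambda,x)$. So the double pole of $A$ cancels, and its residue is
\[
\epsilon\,(\lambda\otimes\lambda)\wedge S\,,\qquad S(a,b)=\partial_\lambda\partial_a\partial_bG\,.
\]
If $\epsilon\ne0$, this vanishes on a subspace containing $\lambda$ exactly when $S$ vanishes on the intersection of that subspace with $\lambda^\perp$.

In turn, $S$ has poles where the mirror meets other mirrors. Let $\Pi\ni\lambda$ be a positive definite plane and $\nu_0\in\Pi$ a unit vector orthogonal to $\lambda$. For $x,a,b\in\lambda^\perp$ the polar part of $S$ along $\Pi^\perp$ is
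\begin{equation}\label{Spole}
\frac12\Bigl\{\sum_{\nu\in\Pi}h(\nu)(\nu,\lambda)(\nu,\nu_0)\Bigr\}\frac{(\nu_0,a)(\nu_0,b)}{(\nu_0,x)}\,.
\end{equation}

Suppose that an automorphic solution exists. Then $A=0$, and (\ref{Spole}) gives (a). The restriction $F|_\cN$ is an automorphic potential. Since $\cE H=\kappa\,{\rm Id}$, the restriction $\Box F|_\cN$ is an automorphic logarithm of weight $-N\kappa$, and its multiplicities are $(\lambda,\lambda)h(\lambda)$. Theorem \ref{lift} gives (b), (c) and (\ref{data}), and Lemma \ref{unique} gives uniqueness.

Conversely, assume (a), (b) and (c), and define $\kappa$ by (\ref{data}). Near $x_0\in\cN$ choose a linear form $l$ with $l(x_0)\ne0$, and put
\[
F=\frac14\sum_{\lambda\perp x_0}h(\lambda)(\lambda,x)^2\log\frac{(\lambda,x)}{l(x)}+\kappa Q\log l(x)+G_0\,,
\]
with $G_0$ holomorphic and homogeneous of degree two. By (\ref{first}) we may choose $G_0$ so that (\ref{data}) holds. These local $\kappa$-homogeneous functions agree with each other, and with their $\Gamma$-translates, up to quadratic forms and multiples of $Q^2$.

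Consider a mirror with $\epsilon\ne0$, and restrict $S$ to $\lambda^\perp\cap x^\perp$. By (\ref{euler}) this restriction vanishes when one argument is $x$, and by (\ref{second}) it is not changed by multiples of $Q^2$. It is therefore a globally defined symmetric tensor on the period cone of the lattice $\lambda^\perp\cap L$, homogeneous of degree $-1$ and invariant under the stabiliser of $\lambda$. By (a) and (\ref{Spole}) it is holomorphic. Its trace-free part and its trace are modular forms of weights $((2),1)$ and $1$. Since $n-1\ge5$, both vanish by (V).

Hence $A_T$ has no poles. By (\ref{second}) its Weyl and trace-free Ricci components are globally defined. They are modular forms of weights $((2,2),2)$ and $((2),2)$, so they too vanish by (V). Thus $A_T$ is a holomorphic multiple of $g\wedge g$.

Proposition \ref{extend} now gives solutions $\tilde F$ near all points of $\cN$ outside the codimension two set $\Sigma$ where distinct mirrors meet. By Lemma \ref{unique} they glue, and are $\Gamma$-invariant, up to quadratic forms. Near a point of $\Sigma$ expand the single-valued function $\tilde F-F$ in a coordinate transverse to $\cN$. The coefficients extend across $\Sigma$ by Hartogs' theorem. Their Cauchy estimates extend by the maximum principle, applied to small discs whose boundaries lie in a compact set disjoint from $\Sigma$. So $\tilde F-F$ is holomorphic there also, which proves (ii).
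\end{proof}

Condition (a) holds automatically for a vector $\lambda\in L$ of norm two, because the reflection in $\lambda$ belongs to $\Gamma$. The following example also has mirrors which are not reflection hyperplanes.

\begin{prop}\label{A7}
Let $K=A_7$, and let $\omega$ be a weight of the standard representation. Put $h=1$ on the vectors of norm $2$ in $L$, $h=-8$ on the vectors of norm $7/8$ in $\pm\omega+L$, and $h=0$ otherwise. Then $h$ defines an automorphic solution in eleven variables, with $\kappa=-12$.
\end{prop}

\begin{proof}
Call the vectors of norm $7/8$ in $\omega+L$ weights, and those of norm $2$ in $L$ roots. Let $\lambda$ be a weight in a positive definite plane $\Pi$. By the Cauchy--Schwarz inequality, another weight $\lambda'\in\Pi$ has $(\lambda,\lambda')=-1/8$, and a root $\alpha\in\Pi$ has $(\alpha,\lambda)\in\{0,\pm1\}$. The map $\lambda'\mapsto\lambda-\lambda'$ is a bijection from these weights to the roots in $\Pi$ with $(\alpha,\lambda)=1$. Each pair contributes $\lambda'+(\lambda-\lambda')=\lambda$ to the sum in (a), and so does its negative. This proves (a).

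Since $9/16\equiv-Q(\omega)$ modulo $1$, the series $\vartheta_{j\omega}=\sum_{r\equiv3j\ (8)}q^{r^2/16}$ are the components of a form $\vartheta$ of weight $1/2$ for the dual Weil representation. Its only terms $q^t$ with $t<1$ have $t=0,\frac9{16},\frac4{16},\frac1{16}$, and lie in the components $j=0,\pm1,\pm2,\pm3$ respectively. Let $\cD=q\frac{d}{dq}-\frac k{12}E_2(\tau)$ be the Serre derivative on weight $k$.

A linear combination of $E_6\vartheta$, $E_4\cD\vartheta$ and $\cD^3\vartheta$ multiplies these terms by a polynomial $P(t)$, and $P$ may be any cubic whose roots have sum $(1+5+9)/24=5/8$. Take
\[
P(t)=(1-16t)(1-4t)(1-16t/5)\,.
\]
Then $P(0)=1$ and $P(9/16)=-8$, so division by $\Delta$ gives (b).

In the same way $E_4^2\vartheta$, $E_6\cD\vartheta$, $E_4\cD^2\vartheta$ and $\cD^4\vartheta$ give all quadratic polynomials and all quartics whose roots have sum $7/6$. The four exponents have sum $7/8\ne7/6$, so the four values may be prescribed freely. Take $P(0)=2$, $P(9/16)=-7$ and $P(4/16)=P(1/16)=0$. Expanding to first order, the component $j=0$ is $2+216q+\cdots$. Division by $\Delta$ gives (c), with $c'(0,0)=264$.
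\end{proof}

For this solution the first line of (\ref{Phi}) is, up to a multiple of $\ELi(0,\tau)$, the case $l=7$ of
\[
\frac{\pi i}2\,u\,(z,z)+\frac1{8\pi^2}\Bigl\{\sum_{i\ne j}\ELi(z_i-z_j,\tau)-2(l+1)\sum_i\ELi(z_i,\tau)\Bigr\}\,,\qquad\sum_{i=0}^lz_i=0\,.
\]
This is $-2\pi i$ times the prepotential of Riley and Strachan, normalised as in \cite{S}, modulo $\ELi(0,\tau)$ and the term $uQ(y)$, which is a quadratic form in $x$.

The proof of Theorem \ref{vee} shows that $\lambda^\perp$ is a subalgebra along any hyperplane $\lambda^\perp$ with $\epsilon\ne0$. So, as in the rational case \cite{FV}, a solution restricts to a solution on such a hyperplane. Setting $z_7,z_6,\ldots$ equal to zero in turn gives solutions in $l+4$ variables with the above leading term for all $1\le l\le7$. For $l=1$ the period domain is the Siegel upper half-space of genus two.

\section{The exceptional unimodal singularities}

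Let $X$ be one of the fourteen exceptional singularities \cite{AGV}. Its quasi-homogeneous normal form $W(w_1,w_2,w_3)$ has degree $d_X$, with integer weights of sum $d_X-1$. The parameters $s_1,\ldots,s_\mu$ of the universal unfolding $W_s$ have positive degree, except that $\deg s_\mu=-2$. Put $\mathcal S=\{s_\mu=0\}$, and let $\mathcal S^f\subset\mathcal S$ be the open set where the surface $W_s=0$ has at most simple singularities.

Write $\uu_i$ for the critical values of $W_s$, and $\disc=\prod\uu_i$. The space $\mathcal S$ contains the constant term and the linear terms, apart from any variable that splits off as a square. So for general $s\in\mathcal S$ the function $W_s$ is Morse with distinct critical values. Surfaces which are neither smooth nor one-nodal therefore occur in codimension at least two in $\mathcal S$.

The homogeneous primitive form $\zeta$ is unique up to scale \cite{LLSS}, and for reasons of degree it restricts to $dw_1\,dw_2\,dw_3$ over $\mathcal S$. It makes a neighbourhood of $\mathcal S$ into a Frobenius manifold \cite{Sa,He}. By homogeneity $\circ$ and $\eta$ have polynomial coefficients along $\mathcal S$. The eigenvalues of the operator $a\,\star$ are $\partial_a\log\uu_i$. We use three classical results.

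\begin{itemize}
\item[(S1)] (Gabrielov \cite{Ga}, Pinkham \cite{P}.) Choose the sign of the Milnor lattice $L$ so that vanishing cycles have norm two. Then $L=U\oplus T_{p,q,r}$, and $T_{p,q,r}$ contains one of $U\oplus E_6$, $U\oplus E_7$, $U\oplus E_8$. So $L=U\oplus U\oplus K$ with $N=\mu$. The monodromy group is $\Gamma$. The strange dual $\check X$ has Milnor number $24-\mu$, and its Milnor lattice has the opposite discriminant form. We identify the two discriminant groups.
\item[(S2)] (Saito \cite{Sa}.) Off the discriminant, the periods $x\in V$ of $\zeta/dW_s$ are flat coordinates of $g$. After rescaling $\eta$ by a constant, $g=(dx,dx)$.
\item[(S3)] (Looijenga \cite{L1}, \cite[\S10]{L2}.) There is a union $\cH$ of finitely many $\Gamma$-orbits of mirrors such that the period map is an isomorphism $\mathcal S^f\to(\cN\setminus\cH)/\Gamma$. Under it $s_1,\ldots,s_{\mu-1}$ become meromorphic modular forms on $\cN$, with weights equal to their degrees.
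\end{itemize}

\noindent The numerical data are as follows. The subscript is $\mu$. Strange duality exchanges the two singularities in a column and fixes those that stand alone.
\[
\begin{array}{c|cccccccccc}
X&E_{12}&E_{13}&E_{14}&Z_{12}&W_{12}&Z_{13}&W_{13}&Q_{12}&S_{12}&U_{12}\\
&&Z_{11}&Q_{10}&&&Q_{11}&S_{11}&&&\\ \hline
d_X&42&30&24&22&20&18&16&15&13&12\\
\det L&1&2&3&4&5&6&8&9&13&16
\end{array}
\]

The vanishing cycles form one $\Gamma$-orbit, so they are the primitive vectors of $L^*$ of type $(1,0)$. Outside $\cH$ their mirrors make up the preimage of the discriminant. Near a one-nodal surface, with $\uu_1=0$, the period of the vanishing cycle is $\sqrt{\uu_1}$ times a unit.

The periods have degree $-1$, so $E=-\cE/d_X$. Since $E$ is the unit of $\star$, we may normalise $\Fs$ to be $\kappa$-homogeneous with $\kappa=-d_X$. It is then unique up to a quadratic form. The difficulty is its behaviour along $\cH$, which lies at infinity in the Frobenius manifold. This is controlled by the following piece of linear algebra.

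Suppose that $V$ carries a commutative associative product for which $(a*b,c)$ is symmetric and whose unit $\one$ is isotropic. Let $T=\one^\perp/\C\one$, and let $c_0$ be the trace-free cubic form on $T$ that agrees with $(\xi*\xi,\xi)$ on isotropic vectors. For $a\in T$ let $\spec(a)$ be the unordered list of eigenvalues of $a\,*$, shifted so that their sum is zero.

\begin{lem}\label{spectrum}
The list $\spec(a)$ is a continuous function of $(c_0,a)$, homogeneous of degree one in $c_0$. If $c_0$ is the trace-free part of $\varphi\,(\beta,\cdot)^3$, where $(\beta,\beta)=(\beta,a)=1$, then $\spec(a)$ is a shift of $(\varphi,0,\ldots,0)$.
\end{lem}

\begin{proof}
There is a unique lift of $T$ to $\one^\perp$ on which $(a*b,c)$ is trace-free. Let $x'$ be the isotropic vector orthogonal to this lift with $(x',\one)=1$, and define $a\cdot b\in T$ by $(a\cdot b,c)=c_0(a,b,c)$. For $a,b\in T$,
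\begin{equation}\label{table}
a*b=(a,b)\,x'+a\cdot b+P(a,b)\,\one\,,\qquad a*x'=Pa+\rho(a)\,\one\,,
\end{equation}
where $P$ is symmetric and $\rho$ is linear. Associativity gives
\begin{gather*}
(g\wedge P)(a,b,c,v)=(a\cdot v,b\cdot c)-(a\cdot c,b\cdot v)\,,\\
\rho(a)(b,c)-\rho(b)(a,c)=P(b,a\cdot c)-P(a,b\cdot c)\,.
\end{gather*}
Taking traces expresses $P$ and $\rho$ as homogeneous polynomials in $c_0$, of degrees two and three. So the matrix of $a\,*$ is polynomial in $(c_0,a)$. If $c_0$ is multiplied by $t$, then in the basis $t\one,\,T,\,x'/t$ the new matrix is $t$ times the old one. This proves the first statement.

For the second it suffices to exhibit one algebra with the given $c_0$. Take (\ref{table}) with $a\cdot b=\varphi\,(\beta,a)(\beta,b)\beta$, $P=0$, $\rho=0$ and $x'*x'=0$. This product is associative, and $a\,*$ has eigenvalues $\varphi,0,\ldots,0$.
\end{proof}

\begin{prop}\label{ispot}
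The restriction $\Phi=\Fs|_\cN$ is an automorphic potential. Its total coefficient {\rm(\ref{total})} is $1$ on the vanishing cycles and $0$ on every other mirror not contained in $\cH$.
\end{prop}

\begin{proof}
Condition (i) holds because the third derivatives of $\Fs$ come from a tensor on the Frobenius manifold. By Hartogs' theorem it is enough to check (ii) at a general point of a mirror which lies in $\cH$ or belongs to a vanishing cycle. Write this mirror as $t=0$, where $t=(\beta,x)$ and $\beta$ is a real vector with $(\beta,\beta)=1$.

By (S3) the vectors $\partial x/\partial s_a$, $a<\mu$, are meromorphic on $\cN$. So is $\partial x/\partial s_\mu$: its inner products with the others determine it modulo $x$, and its norm then determines the multiple of $x$ by a linear equation. Hence the Hessian $H$ of $\Fs$ has meromorphic differential on $\cN$. Locally $H$ is therefore a meromorphic function plus $H_0\log t$, with $H_0$ constant. By (\ref{euler}),
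\[
\Phi=\text{meromorphic}+\tfrac12(H_0x,x)\log t\,.
\]
A quadratic form whose restriction to $\cN$ vanishes to third order along a mirror vanishes on $\cN$. So if $\Phi$ is not holomorphic, its leading non-holomorphic term is a multiple of $t^{3-m}$ with $m\ge4$, or of $t^{3-m}\log t$ with $1\le m\le3$. In each case $t^mD\Phi$ tends, as $t\to0$, to the trace-free part of $\varphi\,(\beta,\cdot)^3$, for a non-zero function $\varphi$ on the mirror. If $\Phi$ is holomorphic, the same holds with $m=1$ and $\varphi=0$.

At a point of $\cN$ the unit $x/\kappa$ is isotropic and $c_0=D\Phi$. By Lemma \ref{spectrum}, $t^m\spec(\partial_t)$ tends to a shift of $(\varphi,0,\ldots,0)$. On the other hand the $\uu_i$ are the roots of a polynomial with meromorphic coefficients. At a general point of the mirror they have Puiseux expansions with leading exponents $r_i\in\Q$, so
\[
t\,\partial_t\log\uu_i\to r_i\,.
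\]
It follows that $m=1$, and that $(r_1,\ldots,r_\mu)$ is a shift of $(\varphi,0,\ldots,0)$ in some order. In particular $\varphi$ is constant, and $\Phi-\frac\varphi2t^2\log t$ is holomorphic. This proves (ii).

For a vanishing cycle $\lambda=\sqrt2\beta$ the exponents are $(2,0,\ldots,0)$. So $\varphi=2$ and the singular term is $\frac12(\lambda,x)^2\log(\lambda,x)$.
\end{proof}

\begin{lem}\label{short}
If $\beta\in L^*$ is primitive and its mirror lies in $\cH$, then $Q(\beta)<1/2$.
\end{lem}

\begin{proof}
Let $r$ be the largest of the numbers $(\text{order of pole of }s_a)/\deg s_a$ along the mirror. We claim that $r>0$. Otherwise $s$ extends holomorphically to a dense open part of the mirror and maps it into $\mathcal S\setminus\mathcal S^f$, which has codimension at least two. But holomorphic modular forms are polynomials in $s$ by Hartogs' theorem, and they separate the $\Gamma$-orbits in $\cN$. So this map has discrete fibres, which is impossible for reasons of dimension.

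Let $x_0$ be a general point of the mirror, chosen so that the only rational vectors orthogonal to it are the multiples of $\beta$. Let $x(t)$, $t\ge0$, be a transverse arc starting at $x_0$. The points of $\mathcal S$ with periods $t^{-r}x(t)$ converge to a point $s^0\ne0$.

Suppose that $\delta\in L$ has finite orbit under the local monodromy at $s^0$. The symmetric functions of the branches of its period are single-valued and bounded near one-nodal surfaces, so they are holomorphic at $s^0$. Hence $t^{-r}(\delta,x(t))$ is bounded. Thus $(\delta,x_0)=0$ and $\delta\in\Q\beta$.

Let $L'\subset L$ be the orthogonal sum of the Milnor lattices of the singular points of the surface $W_{s^0}=0$. It is spanned by part of a distinguished basis, so it is primitive. Its rank is less than $\mu$: otherwise, the Dynkin diagram being connected, $s^0$ would lie in the $\mu$-constant stratum, which meets $\mathcal S$ only at $0$ \cite{AGV}. The classes orthogonal to $L'$ are invariant under the local monodromy. By the previous paragraph $L'=\beta^\perp\cap L$, which has signature $(\mu-3,2)$.

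The singular points have modality at most one. None is of type $T_{p,q,r}$, since $L'$ is non-degenerate. None is simple, since a vanishing cycle of a simple point has finite orbit and would lie in both $\Q\beta$ and $\beta^\perp$. By the signature there is exactly one singular point, an exceptional singularity $X'$ with Milnor number $\mu-1$. The log canonical threshold $1-1/d_X$ is lower semicontinuous, so $d_{X'}\ge d_X$. The table now gives $\det L'<\det L$, and $(\beta,\beta)=\det L'/\det L<1$.
\end{proof}

For a type $(m,\gamma)$ with $m>0$, the Noether--Lefschetz divisor on $\cN$ is
\[
Z(m,\gamma)=\sum_{\lambda\text{ of type }(m,\gamma)}\lambda^\perp\,.
\]
It is algebraic modulo $\Gamma$. The map $\cN\setminus\cH\to\mathcal S^f$ ramifies, to order two, only along the mirrors of vanishing cycles, and there $Z(m,\gamma)$ has even multiplicity. So outside $\cH$ it is the divisor of a quasi-homogeneous polynomial on $\mathcal S$. Let $\nu_X(m,\gamma)$ be the degree of that polynomial.

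\begin{thm}\label{main}
Let $X$ be an exceptional unimodal singularity with Milnor number $\mu$ and strange dual $\check X$. Put
\[
f=\frac1{\Delta(\tau)}\Bigl(\mathfrak e_0-\sum_{m>0,\ \gamma}\nu_{\check X}(m,\gamma)\,q^m\,\mathfrak e_\gamma\Bigr)\,,\qquad
f'=-\frac{48}{24-\mu}\Bigl(q\frac d{dq}+\frac\mu{24}E_2(\tau)\Bigr)f\,.
\]
\begin{itemize}
\item[(1)] These define Jacobi forms $\phi$ and $\phi'$ of weights $-2$ and $0$. The form $\phi$ is the only Jacobi form of weight $-2$ with $f=q^{-1}\mathfrak e_0+o(q^{-1/2})$.
\item[(2)] The arrangement $\cH$ consists of the mirrors of all $\lambda\in L^*$ with $0<(\lambda,\lambda)<1$.
\item[(3)] Up to a quadratic form, the dual prepotential of $X$ is the unique solution of the WDVV equations with
\[
\cE\Fs=2\Fs-d_XQ\,,\qquad\Fs|_\cN=\Phi_\phi\,,\qquad\Box\Fs|_\cN=\Psi_{\phi'}\,.
\]
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{ispot} and Theorem \ref{lift}, $\Fs|_\cN$ is the lift of a Jacobi form of weight $-2$. Let $\tilde f$ be the corresponding vector-valued form. By Lemma \ref{short} and (\ref{total}), its singular part is $1$ on the type $(1,0)$ and $0$ on all other types with $m\ge1/2$. That is,
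\begin{equation}\label{gap}
\Delta\tilde f=\mathfrak e_0+\sum_{m>0,\ \gamma}a(m,\gamma)\,q^m\,\mathfrak e_\gamma\,,\qquad a(m,\gamma)=0\ \text{ for }m\le\tfrac12\,.
\end{equation}

We show that (\ref{gap}) determines all the coefficients, using Borcherds' pairing \cite{B2}. Fix a type $(m,\gamma)$ for $\check X$, and let $P$ be the polynomial that defines $Z(m,\gamma)$ for $\check X$. Then $\log P$ is an automorphic logarithm of weight $\nu_{\check X}(m,\gamma)$ on the period cone of $\check X$. By Theorem \ref{lift} it comes from a vector-valued form $\check f$ of weight $2-(24-\mu)/2$, whose constant term in the component $\mathfrak e_0$ is $2\nu_{\check X}(m,\gamma)$. By Lemma \ref{short} for $\check X$, the principal part of $\check f$ is $q^{-m}(\mathfrak e_\gamma+\mathfrak e_{-\gamma})$ plus terms $q^{-m'}$ with $m'<1/2$.

The form $\Delta\tilde f$ has weight $12-\mu/2$, and by (S1) the two representations are dual. So $\Delta\sum_\delta\tilde f_\delta\check f_\delta$ is a weakly holomorphic modular form of weight two for $SL_2(\Z)$, and its constant term vanishes:
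\[
2\nu_{\check X}(m,\gamma)+2a(m,\gamma)=0\,.
\]
Thus $\tilde f=f$. Only (\ref{gap}) was used, so $\phi$ is unique. The form $f'$ is a multiple of the Serre derivative of $f$. This proves (1).

Exchange the roles of $X$ and $\check X$. Then (\ref{gap}) gives $\nu_X(m,\gamma)=0$ for $m\le1/2$. A quasi-homogeneous polynomial of degree zero on $\mathcal S$ is constant, so these divisors $Z(m,\gamma)$ lie in $\cH$. Together with Lemma \ref{short} this proves (2).

The singular part of $\phi'$ is rational, equals $2$ on the type $(1,0)$, and is otherwise supported where $Q<1/2$. A non-primitive vector of type $(1,0)$ is a multiple of a vector with $Q\le1/4$. So by (2), outside $\cH$ the function $\Psi_{\phi'}$ has the same singularities as $\log\disc$. A power of $e^{\Psi_{\phi'}}/\disc$ is then a quasi-homogeneous function on $\mathcal S^f$ without zeros or poles. It extends to a unit on $\mathcal S$, and is therefore constant. Finally
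\[
\partial_a\Box\Fs=\operatorname{tr}(a\,\star)=\sum_i\partial_a\log\uu_i=\partial_a\log\disc\,,
\]
so $\Box\Fs|_\cN=\Psi_{\phi'}$ after adding a multiple of $Q$ to $\Fs$. Lemma \ref{unique} completes the proof of (3).
\end{proof}

The characterisation in (1) makes $\phi$ easy to recognise. For $E_{12}$ one has $K=E_8$ and $\phi=E_6(\tau)\,\theta_{E_8}/\Delta$, which gives the formula in the Introduction. The coefficient in $E_6(\tau)=1-504q-\cdots$ is the degree $12\cdot42$ of the discriminant. For $E_{13}$ one has $K=E_8\oplus A_1$ and $\phi=E_{6,1}\,\theta_{E_8}/\Delta$, where $E_{6,1}$ is the Jacobi--Eisenstein series of \cite{EZ}. Its components begin $1-330q$ and $-88q^{3/4}$, and $330=11\cdot30$ is the degree of the discriminant of the strange dual $Z_{11}$.

\section*{Comments}

The results raise several further questions.

\begin{itemize}
\item For $E_{12}$, $Z_{11}$ and $Q_{10}$, where $K=E_8,E_7,E_6$, the arrangement $\cH$ is empty and $\Fs$ is an automorphic solution in the sense of Definition \ref{sol}. For $E_{13}$ condition (c) of Theorem \ref{vee} fails, so off the cone $\Fs$ has a more complicated singularity along $\cH$. We have not described that singularity, nor summed the expansion of $\Fs$ in powers of $Q$.

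\item Theorem \ref{vee} reduces the classification of automorphic solutions to a problem about lattices and Jacobi forms. That classification is not attempted here. In particular we do not know whether the solutions of \cite{RS} with $l\geq8$ arise at a cusp.

\item The constant coefficient of $\phi$ in Theorem \ref{main} is $24-(24-\mu)d_X$. For $E_{12}$, $Z_{11}$ and $Q_{10}$ this is $-480$, $-366$ and $-312$, which is half the Euler number of the Calabi--Yau hypersurface in $\mathbb P(1,1,12,28,42)$, $\mathbb P(1,1,8,20,30)$ and $\mathbb P(1,1,6,16,24)$ respectively. This suggests that $\Fs|_\cN$ is always the genus zero Gromov--Witten potential, in fibre classes, of a K3-fibred threefold built from $\check X$. We do not prove this.
\end{itemize}

\appendix
\section{Automorphic potentials and trilogarithms}

Here we prove Theorem \ref{lift}.

\subsection*{Existence}
We use a regularised theta integral \cite{HM,B1}, and an exactness identity of the kind introduced by Kudla and Millson \cite{KM}. Let $\phi$ have weight $-2$. For $x\in\cN$ and isotropic $\xi\in x^\perp$ put
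\[
R(\lambda)=-\frac{2(\lambda,x)(\lambda,\bar x)}{(x,\bar x)}\,,\qquad\xi'=\xi-\frac{(\xi,\bar x)}{(x,\bar x)}\,x\,,\qquad p(\lambda)=\frac{(\lambda,\bar x)}{(x,\bar x)}\,(\lambda,\xi')^3\,.
\]
For $\sigma=\sigma_1+iv$ in the upper half-plane put
\[
\Theta[p]=\sum_{\lambda\in L^*}f_{\lambda+L}(\sigma)\,p(\lambda)\,\ee(Q(\lambda)\sigma)\,e^{-2\pi vR(\lambda)}\,.
\]
The polynomial $p$ is harmonic, of degrees $3$ and $1$ on the positive and negative subspaces determined by $x$. By \cite[Theorem 4.1]{B1} the form $\Theta[p]\,d\sigma_1\,dv$ is $SL_2(\Z)$-invariant. Let $I$ be the limit of its integrals over the standard fundamental domain, truncated at height tending to infinity. The part $v\le1$ is real analytic in $x$. The part $v\ge1$ is
\begin{equation}\label{tail}
-\frac1{4\pi}\sum_{\lambda\ne0}c(\lambda)\,\frac{(\lambda,\xi')^3}{(\lambda,x)}\,e^{-2\pi R(\lambda)}\,.
\end{equation}
Off the mirrors this converges locally uniformly with all derivatives, since $Q$ is bounded above on the support of $c$ and $c(\lambda)=\exp O(1+|Q(\lambda)|^{1/2})$. So $I$ is a $\Gamma$-invariant trace-free cubic form on $T$, of degree $-1$ in $x$ and $0$ in $\bar x$.

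Let $\xi$ depend holomorphically on $x$, and let $\bar\partial_w$ be the derivative in which $\bar x$ varies by a vector $w\perp x,\bar x$. Direct differentiation gives
\[
(x,\bar x)\,\bar\partial_w\bigl(p\,e^{-2\pi vR}\bigr)=\partial_v\bigl(v\,p_1\,e^{-2\pi vR}\bigr)\,,\qquad
p_1=(\lambda,w)(\lambda,\xi')^3-\frac{3(\xi,w)}{4\pi v}(\lambda,\xi')^2\,.
\]
Here $p_1$ is obtained from $(\lambda,w)(\lambda,\xi')^3$, which has degrees $4$ and $0$, by the operator $\exp(-\text{Laplacian}/8\pi v)$ of \cite{B1}. By the same theorem $v\,\Theta[p_1]\,d\sigma$ is invariant. Stokes' theorem gives, off the mirrors,
\[
(x,\bar x)\,\bar\partial_wI=\lim_{v\to\infty}\sum_\lambda c(\lambda)\,v\,p_1(\lambda)\,e^{-2\pi vR(\lambda)}=0\,.
\]
So $I$ is holomorphic there.

Near $x_0$, by (\ref{tail}), $-2\pi I$ differs by a bounded and hence holomorphic section from
\[
D\Bigl(\frac14\sum_{\lambda\perp x_0}h(\lambda)(\lambda,x)^2\log\frac{(\lambda,x)}{l(x)}\Bigr)\,,
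\]
where $h$ is the singular part of $\phi$ and $l$ is a linear form with $l(x_0)\neq0$. Therefore $D_1I$ is a modular form of weight $((3,1),2)$, which vanishes by (V). By (B), $-2\pi I=D\Phi$ for an automorphic potential $\Phi$ with multiplicities $h$.

\subsection*{The Fourier expansion}
Let $\Phi$ be any automorphic potential, and suppose that $Q\le\rho$ on the support of $h$. If $\lambda=(a,\ell,b)$ with $a\ne0$, its mirror is $Q(y-\ell/a)=Q(\lambda)/a^2$, and on it $Q(\im y)\ge-\rho$. So over the convex set $\cC_\rho=\{Y\in\cC:Q(Y)<-\rho\}$ the only singularities are the hyperplanes $(\ell,y)\in\Z$, with $\ell\in L_1^*$ and $h(\ell)\ne0$. The walls $(\ell,Y)=0$ cut $\cC_\rho$ into convex chambers.

On the tube over a chamber $\mathcal W$ the fifth derivatives of $\Phi$ are $L_1$-periodic, so
\[
\Phi=P+\frac1{4\pi^2}\sum_{\ell\in L_1^*,\ \ell\ne0}b_{\mathcal W}(\ell)\,\ee((\ell,y))
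\]
with $P$ a polynomial. As $DP$ is periodic it is constant, and we may take $P$ to be a cubic form.

Let $\ell_0$ be a primitive vector defining a wall. The function
\[
G_+=\frac1{4\pi^2}\sum_{j\ge1}h(j\ell_0)\,Li_3\bigl(\ee(j(\ell_0,y))\bigr)
\]
has the same singularities as $\Phi$ over the general points of that wall. It differs by a cubic polynomial from the function $G_-$ obtained by changing the sign of $\ell_0$. So the non-constant Fourier coefficients of $D(\Phi-G_+)$ on one side of the wall equal those of $D(\Phi-G_-)$ on the other. Put $s_{\mathcal W}(\ell)=\sum_{j|\ell}j^{-3}h(\ell/j)$ if $Q(\ell)>0$ and $(\ell,\mathcal W)>0$, and $s_{\mathcal W}(\ell)=0$ otherwise. We conclude that
\[
r(\ell)=b_{\mathcal W}(\ell)-s_{\mathcal W}(\ell)
\]
is independent of $\mathcal W$. It is therefore invariant under $\Gamma\cap O(L_1)$.

Koecher's argument now applies to $r$. If $(\ell,\cdot)$ takes a negative value on $\cC$, then $(\ell,e)<0$ for some isotropic $e\in L_1\cap\overline\cC$. Let $\gamma$ be a non-trivial Eichler transvection of $L_1$ along $e$, and let $Y\in\mathcal W$. Then $(\gamma^j\ell,Y)\to-\infty$, and convergence of the Fourier series forces $r(\ell)=0$. In particular $r(\ell)=0$ whenever $Q(\ell)>0$.

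Write $\ell=[k,\alpha,m]$ when $(\ell,y)=k\tau+(\alpha,z)+mu$, so that $Q(\ell)=Q(\alpha)-km$. For $(\tau,z)$ in a compact set and $\im u$ large, completing the square shows that $(\ell,\im y)>0$ whenever $m\ge1$ and $Q(\ell)\le\rho$. The remaining singular terms do not involve $u$, so $\partial_u^3\Phi$ is holomorphic in this region. Expand it as
\[
\partial_u^3\Phi=\frac1{4\pi^2}\sum_{m\ge1}(2\pi im)^3\,\phi_m(\tau,z)\,\ee(mu)+{\rm const}\,.
\]
The Jacobi subgroup of $\Gamma$ commutes with $\partial_u$, and $\partial_u^3$ annihilates quadratic forms in $x$. So $\phi_m$ transforms as a Jacobi form of weight $-2$ and index $m$. Its coefficients with $Q(\ell)>0$ are $\sum_{j|\ell}j^{-3}h(\ell/j)$.

Thus $\phi=\phi_1$ is a Jacobi form with singular part $h$. The Hecke transform $\phi|V_m$ has index $m$ and coefficients $\sum_{j|\ell}j^{-3}c(\ell/j)$ \cite{EZ,G}. So $\phi_m-\phi|V_m$ is a holomorphic Jacobi form of negative weight, and is zero. This gives the second line of (\ref{Phi}).

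Take $\mathcal W$ to contain points with $\im u\gg\im\tau\gg|\im z|$. The coefficients with $m=0$ and $\alpha\ne0$ are given by $s_{\mathcal W}$. Those with $m=0$ and $\alpha=0$ are given by $r([k,0,0])=r([0,0,k])$, since the exchange of $\tau$ and $u$ lies in $\Gamma$. Hence the rest of $\Phi$ is, modulo $\ker D$,
\begin{equation}\label{zero}
-\pi i\Bigl\{P_1+\sum_\alpha c(0,\alpha)\,\Lambda((\alpha,z),\tau)\Bigr\}\,,\qquad\Lambda=(2\pi i)^{-3}\ELi\,,
\end{equation}
for some cubic form $P_1$.

\subsection*{The cubic term}
The function (\ref{zero}) is invariant under the Jacobi group modulo $\ker D$, and the cubic forms in $\ker D$ are the multiples of $Q(y)$. Up to quadratic polynomials, $\Lambda-z^4/24\tau$ is invariant under $z\mapsto z+\tau$ and equals $\tau^2\Lambda(z/\tau,-1/\tau)$. This is shown in \cite[\S2]{S} for $\Lambda(z,\tau)-\Lambda(0,\tau)$, and the third derivative of $\Lambda(0,\tau)$ is the modular form $E_4(\tau)/120$.

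Put $R_4=\sum c(0,\alpha)(\alpha,z)^4$. On the cone $Q(y)=0$ the function $P_1+R_4/24\tau$ is then invariant under $z\mapsto z+\tau K$. At $\tau=1$, $u=Q(z)$ it is a periodic polynomial, so
\[
24\tau P_1+R_4=24a\tau^4\qquad\text{on }Q(y)=0
\]
for a constant $a$. Setting $\tau=0$ shows that $R_4=(z,z)R_2$, and then $P_1\equiv a\tau^3-uR_2/12$ modulo $Q(y)$. With $a=0$ the function (\ref{zero}) transforms with weight $-2$, modulo $\ker D$, under
\[
(\tau,z,u)\mapsto(-1/\tau,\ z/\tau,\ u-Q(z)/\tau)\,,
\]
while $\tau^3$ does not. So $a=0$, which proves (\ref{Phi}) and part (1).

\subsection*{Logarithms}
For integral $\phi$ existence is \cite[Theorem 13.3]{B1}. It follows in general by linearity, since forms with integral coefficients span \cite{Mc}.

Conversely, let $\Psi$ be an automorphic logarithm. Repeat the derivation of the Fourier expansion with $d$ in place of $D$, with $-Li_1$ in place of $Li_3/4\pi^2$, with $j^{-1}$ in place of $j^{-3}$, and with $\partial_u$ in place of $\partial_u^3$. The first Fourier--Jacobi coefficient is, up to sign, a Jacobi form of weight $0$ with singular part $h$.

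For uniqueness suppose that $h=0$. Holomorphic Jacobi forms of weight $0$ and positive index vanish, so $\Psi$ is linear in $y$. Invariance under $\Gamma\cap O(L_1)$ makes it constant in $y$. So $\Psi=-w\log t+{\rm const}$ at the point $t(1,y,Q(y))$. The linear form $t$ is not preserved up to scale by $\Gamma$, so $w=0$. This proves part (2).

\end{document}
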